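\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\title{Super-inflation and the particle horizon in dissipative loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field that decays into radiation is studied in effective loop quantum cosmology, without slow-roll or short-time approximations. For a field of mass $m$ with a constant damping coefficient $\Gamma$, we express the e-folding number $N$ of super-inflation by an elementary integral, with an explicit error bound valid for all $m$, $\Gamma$ and bounce data. The largest possible $N$ is determined up to a logarithm. Contrary to an earlier claim, the particle horizon is finite whenever $\Gamma>0$ and the field is not identically zero. At the end of super-inflation it contains $e^N$ Hubble radii, up to an explicitly bounded factor. Finally, we allow any single-well potential with a massive minimum and any $\Gamma\propto f(\phi)T^p$ with $0\le p<4$. An excited field and a heat bath can have coexisted for an infinite time before the bounce if and only if $\int_{-1}^{1}f(\phi)|\phi|^{-(8-2p)/3}d\phi$ converges. For $\Gamma\propto|\phi|^qT^p$ the condition is $3q+2p>5$.
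\end{abstract}
\maketitle

\section{Introduction}

Inflation explains the homogeneity of the observed Universe by stretching one causally connected region through about 60 e-folds. In cold inflation the scalar field evolves in isolation. In warm inflation it loses energy to radiation through a damping coefficient $\Gamma$ \cite{Berera}, which may depend on the field and on the temperature $T$ \cite{WLI,MWI}. In general relativity neither version removes the initial singularity.

Loop quantum cosmology (LQC) replaces the singularity by a bounce at a critical density $\rho_c$ \cite{APS}. The bounce is followed by super-inflation, during which the Hubble parameter $H$ grows, until the density has dropped to $\rho_c/2$. This suggests that the horizon problem might be solved by the growth of $aH$ \cite{Copeland,Amoros}, or by the absence of a particle horizon in a bouncing Universe \cite{Date,Amoros,Bari}.

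Without dissipation, the amount of super-inflation has been estimated numerically and by approximate solutions \cite{Sloan,Ranken,Sadjadi,Bhardwaj}. Xiao, He and Zhu \cite{XHZ} added a constant $\Gamma$. From a Taylor expansion and four sets of bounce data they found that the e-folding number depends on the data and on $\Gamma$. Holding the field fixed, they also obtained an infinite particle horizon. Slow-roll formulas are known in cold \cite{Chen} and warm \cite{Herrera,Zhang} LQC, but their usual justification fails at the bounce, where $H=0$. Later studies of the warm bounce \cite{Graef,Barboza} are mainly numerical. Rigorous results exist for expanding solutions of general relativity with monomial $V(\phi)$ and $\Gamma(\phi)$. There, Alho, Bessa and Mena \cite{Alho} noted that some orbits start with zero fluid density at a finite time. We know of no error estimate for the e-folding number of dissipative super-inflation, and of no criterion for an infinitely long warm contraction.

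We supply both. Result 1 gives the e-folding number in the model of \cite{XHZ} for all parameters and data. Its leading term is the slow-roll integral, and the new content is the uniform error bound. Result 2 bounds the particle horizon of that model and reverses the conclusion of \cite{XHZ}. Result 3 is a necessary and sufficient condition on $\Gamma(\phi,T)$ for an infinitely long warm contraction.

Section \ref{s2} collects the equations. The scale factor is treated in Sec.~\ref{s3} and the horizon in Sec.~\ref{s4}. Section \ref{s5} summarizes the results and their scope.

\section{\label{s2}Basic equations}

We consider the flat FRW model with holonomy corrections, in units where $\rho_c=1$ and $8\pi G\rho_c/3=1$. With $\rho=\rho_\phi+\rho_\gamma$ and $\rho_\phi=\frac12\dot\phi^2+V$, the equations are
\begin{equation}
H^2=\rho(1-\rho),\qquad
\ddot\phi+(3H+\Gamma)\dot\phi=-V_{,\phi},\qquad
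\dot\rho_\gamma+4H\rho_\gamma=\Gamma\dot\phi^2 .
\label{eom}
\end{equation}
They are continued through the bounce by means of the holonomy angle $\theta$:
\begin{equation}
\rho=\cos^2\theta,\qquad H=\sin\theta\cos\theta,\qquad
\dot\theta=\tfrac32\dot\phi^2+2\rho_\gamma,\qquad
\dot H=(2\rho-1)\dot\theta .
\label{theta}
\end{equation}
We take $\Gamma\ge0$ and $V\ge0$, and a solution is always required to have $\rho_\gamma\ge0$. Since $a^4\rho_\gamma$ is nondecreasing, this requirement is automatic to the future. It need not be so to the past.

The bounce is at $t=0$, where $\theta=0$ and $a=1$, and values there carry a subscript $B$. From $|\dot\rho|\le6|H|\rho$ we have $\rho>0$, so $|\theta|<\pi/2$. For all potentials used below, $V_{,\phi}=0$ implies $V=0$. Hence $\dot\theta$ cannot vanish on an interval, and $\theta$ is strictly increasing. Super-inflation ends at the time $t_e$ when $\theta=\pi/4$. During it, $\rho$ falls from $1$ to $1/2$ and $H$ rises from $0$ to $1/2$. We write $n=\ln a$ and $N=n(t_e)$.

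Energy conservation reads $d\rho/dn=-3\dot\phi^2-4\rho_\gamma$, so
\begin{equation}
4(\rho-V)\le-\frac{d\rho}{dn}\le6(\rho-V).
\label{drho}
\end{equation}
The right inequality gives $\rho\ge a^{-6}$ on both sides of the bounce, and thus $N\ge\frac16\ln2$. By the left one, an interval of super-inflation on which $V\le V_*<1/2$ contains at most
\begin{equation}
\frac14\ln\frac{2-2V_*}{1-2V_*}
\label{relax}
\end{equation}
e-folds. The solution with $\rho_\phi\equiv0$ is the pure radiation bounce, with $a^4=1+4t^2$ and $\theta=\arctan2t$.

\section{\label{s3}Scale factor}

\subsection{Massless scalar field}

For $V=0$ we may take $V_*=0$ in (\ref{relax}), which gives
\begin{equation}
\tfrac16\ln2\le N\le\tfrac14\ln2
\end{equation}
for every $\Gamma$ and all data. The large values allowed by the Taylor formula of \cite{XHZ} therefore do not occur.

\subsection{Massive scalar field}

Let $V=\frac12m^2\phi^2$ with $m>0$, and let $\Gamma\ge0$ be constant. In the usual variables $X=m\phi/\sqrt2$ and $Y=\dot\phi/\sqrt2$ (see, e.g., \cite{Chen}), we have $V=X^2$ and
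\begin{equation}
\dot X=mY,\qquad \dot Y=-mX-bY,\qquad b=\Gamma+3H,\qquad
\dot\theta=3Y^2+2\rho_\gamma .
\label{XY}
\end{equation}
Define
\begin{equation}
L=\frac{2\Gamma+3}{8m^2},\qquad \ell=6(1+L),\qquad \Delta=12+7\ln(1+L),
\end{equation}
and note that $1/m\le\sqrt{8L/3}\le1+2L/3$. Let $h(z)=\sqrt{z(1-z)}$ and $g=h(\Gamma+3h)$. Both functions decrease on $[1/2,1]$, and $g(\rho)=Hb$ for $t\ge0$. We shall compare $N$ with the slow-roll integral
\begin{equation}
\cN(V)=\int_{1/2}^{V}\frac{g(z)\,dz}{2m^2z}
=\frac{\Gamma}{2m^2}\left[h(V)+\arcsin\sqrt V-\frac{\pi+2}{4}\right]
+\frac{3}{4m^2}\left[\frac14-(1-V)^2\right]
\label{calN}
\end{equation}
for $V\ge1/2$, and we set $\cN(V)=0$ for $V\le1/2$.

Two preliminary estimates are needed. First, $h(V)^2-H^2=(\rho-V)(\rho+V-1)$ and $\dot\theta\ge2(\rho-V)$. Therefore
\begin{equation}
0\le h(V)^2-H^2\le\tfrac12\dot H\qquad\text{when }V\ge\tfrac12 .
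\label{hH}
\end{equation}
Second, Eq.~(\ref{XY}) gives the virial identity
\[
\rho=2Y^2+\rho_\gamma-\frac{b\dot V}{2m^2}-\frac1m\frac{d(XY)}{dt}.
\]
Integrate it over an interval on which $\rho\ge1/2$ and which has the bounce as one endpoint. The first two terms give at most $\frac23\cdot\frac\pi4$, and the last at most $1/m$. The increment $[HV]$ over such an interval is nonnegative, so
\[
-\int b\,dV=-\Gamma[V]-3[HV]+3\int V\,dH\le\Gamma+\tfrac32 .
\]
Hence $\int\rho\,dt\le\pi/6+2L+1/m\le3(1+L)$, and
\begin{equation}
\rho(t)\ge\tfrac12\quad\Longrightarrow\quad|t|\le\ell .
\label{time}
\end{equation}

The pure radiation bounce satisfies all the final bounds of this section, so we suppose $\rho_\phi\ne0$. Using $\phi\to-\phi$, we may take $X>0$ for small $t>0$. Every zero of $Y$ is a strict maximum of $|X|$. Super-inflation thus consists of three consecutive stages, each possibly empty or cut off at $t_e$:
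\begin{itemize}
\item an \emph{ascent} $0<t<t_1$, with $X,Y>0$;
\item a \emph{descent}, with $X>0>Y$;
\item a \emph{remainder}, which begins when $X$ reaches zero.
\end{itemize}
A subscript 1 denotes values at $t_1$. In particular $V_1\ge V_B$.

\subsubsection{The ascent}

On any interval of super-inflation with $X,Y>0$ we have $\dot Y\le-bY$, so $\int bY\,dt$ is at most the initial value of $Y$. Moreover,
\[
\frac{d}{dt}\arctan\frac{\sin\theta}{Y}
=\frac{Y\dot\theta\cos\theta-\dot Y\sin\theta}{Y^2+\sin^2\theta}
\ge3Y\cos\theta\ge\frac{3Y}{\sqrt2},
\]
which gives $\int Y\,dt\le\pi\sqrt2/6$. Together these yield $(\Gamma+\frac32)\int Y\,dt\le1+\pi\sqrt2/4<3/\sqrt2$. So $X$ grows by at most
\[
\delta=\sqrt{3/(4L)} .
\]
The same bound holds for $|X|$ when $X,Y<0$. In the remainder, every rise of $|X|$ starts from $X=0$. Therefore
\begin{equation}
\sqrt V\le\sqrt{V_B}+\delta\ \text{ on }[0,t_e],\qquad
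V\le\delta^2\ \text{ in the remainder}.
\label{climb}
\end{equation}

On the part of the ascent where $V\ge1/2$, Eq.~(\ref{hH}) gives $g(V)\le\frac12b+\frac32\dot H$. There we also have $d\cN/dt=g(V)Y/(mX)\le\sqrt2\,g(V)Y/m$. Integration gives
\begin{equation}
0\le\cN(V_1)-\cN(V_B)\le\sqrt2\left(\frac12+\frac34\right)\frac{|Y_B|}{m}\le\frac{2|Y_B|}{m}.
\label{shift}
\end{equation}

\subsubsection{Upper bound}

If $L\le3$, Eq.~(\ref{time}) gives $N\le\ell/2\le12$. Suppose now that $L\ge3$, so that $\delta^2\le1/4$. By (\ref{relax}), the remainder and the part of the ascent with $V\le1/4$ each contain at most $\frac14\ln3$ e-folds. On the rest of the ascent $X\ge1/2\ge H$, so $dY/dn\le-m-3Y$. This part contains at most $\frac13\ln(1+3/m)\le\frac13\ln(4+2L)$ e-folds.

On the descent, $u=-\dot X/X\ge0$ obeys
\begin{equation}
\dot u=m^2-bu+u^2 .
\label{ric}
\end{equation}
At $t_1$ we have $Hu=0$, because either $t_1=0$ or $Y_1=0$. Let $\widetilde\cN(V)$ equal $\cN(V)$ for $V\ge1/2$ and $L\ln(2V)$ for $V\le1/2$. Then $d\widetilde\cN/dt=-\tilde gu/m^2$, where $\tilde g=g(\max\{V,\frac12\})\ge g(\rho)=Hb$. Consider the locally Lipschitz function
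\[
\Psi=n+\widetilde\cN(V)-\min\left\{\frac{Hu}{m^2},\frac13\right\}.
\]
Where $Hu/m^2<1/3$, Eq.~(\ref{ric}) gives
\[
m^2\dot\Psi=-(\tilde g-Hb)u-\dot Hu-Hu^2\le0 .
\]
At almost all other times, $\dot\Psi=H-\tilde gu/m^2\le H-b/3\le0$. Thus $n-n_1\le\cN(V_1)-\widetilde\cN(V)+\frac13$ throughout the descent.

After $\cN(V_1)+\frac43$ e-folds of descent we consequently have $\widetilde\cN\le-1$, and so $V\le\frac12e^{-1/L}\le L/(2+2L)$. By (\ref{relax}), the descent lasts at most $\frac14\ln(2+L)$ further e-folds. Adding the contributions gives $N\le\cN(V_1)+3+\ln(1+L)$. For every $L$, then,
\begin{equation}
N\le\cN(V_1)+\Delta .
\label{upper}
\end{equation}

\subsubsection{Lower bound}

Suppose $V_1>1/2$. Since $V\le\rho$, the descent reaches $V=1/2$ no later than $t_e$. We work on the interval from $t_1$ to that moment. In this derivation only, $t$ is measured from $t_1$. Put $y=-Y$, and note that $y_1\le|Y_B|$.

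The difficulty is that the Hubble friction vanishes at the bounce. We first show that it cannot switch on abruptly. The function $w=\dot y$ obeys
\[
\dot w+bw=-(m^2+3\dot H)y\le0 .
\]
If $w(t)>0$, then $w>0$ and $\dot w\le0$ at all earlier times, so $y(t)\ge tw(t)$. If $w(t)\le0$, this inequality is trivial. Hence $y/t$ is nonincreasing. Next, Eq.~(\ref{eom}) gives
\[
\frac{\rho_\gamma(t)}{t^3}=\frac{\rho_{\gamma1}}{t^3}e^{-4[n(t)-n_1]}
+2\Gamma\int_0^1\left[\frac{y(\beta t)}{t}\right]^2e^{-4[n(t)-n(\beta t)]}\,d\beta .
\]
Because $H$ increases, $n(t)-n(\beta t)$ is nondecreasing. So $\rho_\gamma/t^3$ is nonincreasing, and hence so is $\dot\theta/t^3$. It follows that $\theta\ge t\dot\theta/4$ and
\[
\dot H/H=2\dot\theta\cot2\theta\le\dot\theta/\theta\le4/t .
\]
For $t'\le t$ this implies $H(t')\ge H(t)(t'/t)^4$, and then $\int_{t'}^tH\ge H(t)(t-t')/5$.

Now solve $\dot y=mX-by$ and use $1/\sqrt2\le X\le1$. We obtain
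\begin{equation}
u\le\sqrt2\,m\left(y_1e^{-\Gamma t}+m\tau\right),\qquad
\tau=\int_0^te^{-\int_{t'}^tb}\,dt'\le\min\left\{\ell,\frac1\Gamma,\frac5{3H}\right\}.
\label{tau}
\end{equation}

Multiply (\ref{ric}) by $H$ and integrate by parts. The boundary term $[Hu]$ is nonnegative. Comparing with $m^2\cN(V_1)=\int g(V)u\,dt$ and using (\ref{hH}), we find
\begin{align}
m^2[\cN(V_1)-N]&\le\int[g(V)-g(\rho)]u\,dt+\int u\,dH+\int Hu^2dt\nonumber\\
&\le\int[h(V)-H]\,\Gamma u\,dt+\frac52\int u\,dH+\frac{m^2}{6}.
\label{master}
\end{align}
For the last term we used $Hu^2\le2m^2Hy^2\le-m^2\dot\rho/3$.

By (\ref{hH}), $h(V)-H$ is bounded both by $(\dot H/2)^{1/2}$ and by $\dot H/(4H)$. Split the interval at $H=1/(4+4L)$. Below this value use the first bound and the Cauchy--Schwarz inequality, and above it use the second bound. Splitting $\int\tau\,dH$ at the same point, we get
\[
\int[h(V)-H]\,dt\le\frac{\sqrt3}2+\frac14\ln(2+2L),\qquad
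\int\tau\,dH\le\frac32+\frac53\ln(2+2L).
\]
We insert (\ref{tau}) into (\ref{master}). In the terms containing $y_1$ we use $h(V)-H\le1/2$ and $\int dH\le1/2$. The outcome is
\begin{equation}
\cN(V_1)-N\le\frac{7\sqrt2}{4}\frac{y_1}{m}
+\sqrt2\left[\frac{15}4+\frac{\sqrt3}2+\frac{53}{12}\ln(2+2L)\right]+\frac16
\le\frac{3y_1}{m}+\Delta .
\label{lower}
\end{equation}
For $V_1\le1/2$ this inequality is trivial.

\subsubsection{The e-folding number}

We combine (\ref{shift}), (\ref{upper}) and (\ref{lower}). For the supremum of $N$ we use $V_1\le1$ in (\ref{upper}), and the data $V_B=1$ in (\ref{lower}). The last statement below follows from (\ref{climb}).

\medskip
\noindent\textbf{Result 1.} \emph{For every $m>0$, every constant $\Gamma\ge0$ and all bounce data,
\begin{equation}
|N-\cN(V_B)|\le\frac{3|Y_B|}{m}+12+7\ln(1+L).
\label{R1}
\end{equation}
The supremum of $N$ over the data differs by at most $12+7\ln(1+L)$ from $\cN(1)$, which in ordinary units is
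\begin{equation}
\cN(1)=\frac{\pi G\rho_c}{2m^2}+\frac{(\pi-2)\Gamma}{8m^2}\sqrt{\frac{8\pi G\rho_c}{3}} .
\label{Nmax}
\end{equation}
If $V_*=(\sqrt{V_B}+\delta)^2<1/2$, then $N$ is also bounded by (\ref{relax}).}
\medskip

From $g\ge(2\Gamma+3)h^2$ we get $\cN(V)\ge L(V-\frac12)$. The limit $L\to\infty$, which covers both a light field and strong damping, therefore has a sharp threshold. For fixed $V_B<1/2$, $N$ stays bounded. For fixed $V_B>1/2$, $N$ is of order $L$ and $N/\cN(V_B)=1+O(L^{-1/2})$. This explains why only the potential-dominated example of \cite{XHZ} responded to $\Gamma$.

Neither of the two growing terms in (\ref{R1}) can be replaced by a term of smaller order, as the following examples show. Both have $\cN(V_B)=0$.

(a) Take $V_B=1/2$ and $Y_B=0$. Then $V\le\rho_\phi\le1/2$, so $\dot\theta\ge\cos2\theta$. This gives $H\ge\frac12\tanh2t$ and $t_e\le2N+1$. From $|Y|\le m\min\{t,1/\Gamma\}$ we have $|\dot V|\le(1+\frac32t)/(2L)$, and thus $\frac12-V\le\eta\equiv2(N+1)^2/L$. Equation (\ref{drho}) now gives $\eta\ge\frac12e^{-6N}$. Hence $N\ge(\frac16-o(1))\ln L$ as $L\to\infty$.

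(b) Take $X_B=Y_B=1/\sqrt2$, $\Gamma=0$ and $m\le1/10$. On the ascent $\dot Y\ge-m-\frac32Y$, so $Y\ge1/4$ for $t\le1/2$, and $V_1-\frac12\ge m/8$. Since $y_1=0$, Eq.~(\ref{lower}) gives $N\ge3/(64m)-\Delta$.

\section{\label{s4}Horizon problem}

The growth of $\ln(aH)$ from the bounce to $t_e$ is infinite for every solution, because $H_B=0$. It therefore says nothing about causal contact. The relevant quantity is the particle horizon
\[
d_p(t)=a(t)\int_{t_-}^{t}\frac{dt'}{a(t')},
\]
where $t_-\in[-\infty,0]$ is the earliest time to which the solution extends with $\rho_\gamma\ge0$. In \cite{XHZ} it was evaluated with $\phi$ held at a nonzero constant, which does not solve the field equation. Here we keep the full dynamics.

Put $s=-t$ and $k=-H\ge0$, and let a prime denote $d/ds$. Then $a'=ka$, and with $S=a^4\rho_\gamma$ we have
\begin{equation}
\phi''=(\Gamma-3k)\phi'-V_{,\phi},\qquad
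\rho_\phi'=(\Gamma-3k)\phi'^2,\qquad
S'=-\Gamma a^4\phi'^2 .
\label{back}
\end{equation}
Thus $0\le S\le1$, and $\rho_\phi$ vanishes either identically or nowhere. We write $\epsilon=\rho_\phi(0)$.

\subsection{Constant damping coefficient}

Let $V=\frac12m^2\phi^2$, let $\Gamma>0$ be constant, and let $\epsilon>0$. Define
\[
\lambda=\frac{m^2\Gamma}{m^2+\Gamma^2},\qquad
\xi=1+\ln\left(1+\frac1\lambda\right)+\ln\frac1\epsilon,\qquad
Q=\rho_\phi+\frac\lambda mXY .
\]
Here $Q$ is the standard modified energy of a damped oscillator. Since $\lambda/m\le1/2$, it satisfies $\frac34\rho_\phi\le Q\le\frac54\rho_\phi$. Its derivative is
\[
Q'=\lambda X^2+(2\Gamma-\lambda)Y^2+\frac{\lambda\Gamma}{m}XY-k\left(6Y^2+\frac{3\lambda}mXY\right).
\]
We have $\lambda\le\Gamma$, and $\lambda\Gamma\le m^2$ implies $(\lambda\Gamma/m)|XY|\le\frac12\lambda X^2+\frac12\Gamma Y^2$. Hence
\[
Q'\ge\left(\tfrac12\lambda-\tfrac{27}4k\right)\rho_\phi\ge\left(\tfrac25\lambda-9k\right)Q .
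\]
But $Q\le5/4$. As long as the solution exists, therefore,
\begin{equation}
a^9\ge\tfrac35\,\epsilon\,e^{2\lambda s/5}.
\label{agrow}
\end{equation}

We bound $d_p(0)=\int ds/a$ in three pieces. By (\ref{time}), the range where $\rho\ge1/2$ contributes at most $\ell$. Where $\rho\le1/2$ we have $k^2\ge\rho/2\ge a^{-6}/2$, so $(a^3)'\ge2$. The part of this range below $s_2=72\xi/\lambda$ thus contributes at most $\frac34(2s_2)^{2/3}\le21(\xi/\lambda)^{2/3}$. By (\ref{agrow}), the range $s\ge s_2$ contributes at most
\[
\left(\frac5{3\epsilon}\right)^{1/9}\frac{45}{2\lambda}\,e^{-16\xi/5}
\le\left(\frac53\right)^{1/9}\frac{45}{2}\,e^{-16/5}<1 .
\]
After the bounce, $H\le1/2$ and $N\ge\frac16\ln2$ give $\frac15\le2(1-e^{-N})\le\int_0^{t_e}dt/a\le\ell$. Since $H(t_e)=1/2$, we have proved the following.

\medskip
\noindent\textbf{Result 2.} \emph{For the quadratic potential with constant $\Gamma>0$, every solution other than the pure radiation bounce has a finite particle horizon. At the bounce $d_p(0)\le7(1+L)+21(\xi/\lambda)^{2/3}$, and at the end of super-inflation}
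\begin{equation}
\frac{e^N}{10}\le H(t_e)\,d_p(t_e)\le e^N\left[7(1+L)+11\left(\frac\xi\lambda\right)^{2/3}\right].
\label{R2}
\end{equation}

Up to logarithms, $\ln(Hd_p)$ is thus the ordinary e-folding number of Result 1. The data enter the correction only through $\ln\ln(1/\epsilon)$. For example, take $m=10^{-6}$, $\Gamma=10^{-12}$ and $V_B\le0.4$. Then $N<0.45$, and (\ref{R2}) gives $\ln(Hd_p)<30$ for all $\epsilon\ge10^{-100}$. To reach 60 one would need $\epsilon<\exp(-10^{25})$.

\subsection{General damping coefficient}

We now ask which forms of dissipation permit an infinitely long warm contraction. Assume
\begin{equation}
V\in C^3(\mathbb R),\quad V(0)=0,\quad V_{,\phi\phi}(0)=m^2>0,\quad
\phi V_{,\phi}>0\ \text{ for }\phi\ne0,\qquad
\Gamma=f(\phi)\rho_\gamma^{p/4},
\label{hyp}
\end{equation}
where $f\ge0$ is continuous and $0\le p<4$. Since $\rho_\gamma\propto T^4$, this means $\Gamma\propto f(\phi)T^p$. Plateau potentials, such as Starobinsky's, are included. We call a solution \emph{eternal} if it exists for all $t\le0$ with $\rho_\gamma>0$. For $p=0$ we ask only that $\rho_\gamma\ge0$. Uniqueness of solutions will not be needed.

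Put
\[
\alpha=\frac{8-2p}{3},\qquad
J=\int_{-1}^1\frac{f(\phi)}{|\phi|^{\alpha}}\,d\phi,\qquad
F(z)=\int_{-z}^zf(\phi)\,d\phi .
\]
Exchanging the order of integration shows that
\begin{equation}
J<\infty\quad\Longleftrightarrow\quad\int_0^1z^{-1-\alpha}F(z)\,dz<\infty .
\label{tonelli}
\end{equation}
The last equation of (\ref{back}) integrates to
\begin{equation}
S(s)^{1-p/4}=S(0)^{1-p/4}-\left(1-\frac p4\right)I(s),\qquad
I(s)=\int_0^sf(\phi)\,a^{4-p}\phi'^2\,ds .
\label{budget}
\end{equation}
So $I(\infty)<\infty$ on an eternal solution. Also, the monotonicity and finite range of $\theta$ give
\begin{equation}
\int(\phi'^2+\rho_\gamma)\,ds\le\frac\pi3,\qquad\int|k'|\,ds\le1 .
\label{finite}
\end{equation}

\subsubsection{The density of an eternal solution tends to zero}

The density decreases with $s$ to a limit $\rho_\infty<1$. Suppose $\rho_\infty>0$. Then $a$ grows exponentially, $\rho_\gamma\le a^{-4}\to0$, and $\rho_\phi\to\rho_\infty$. At large $s$ we have $\phi'^2\ge\rho_\infty$ whenever $\phi$ lies in a fixed small neighborhood of zero. Each passage through $\phi=0$ thus adds a fixed amount to $\int\phi'^2ds$, and by (\ref{finite}) there are finitely many passages.

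Say $\phi>0$ at large $s$. Its critical points are then strict maxima, so it is eventually monotone. If it decreases, it is bounded. If it increases, Eq.~(\ref{back}) gives $(a^4\phi'^2)'\le2\Gamma a^4\phi'^2=-2S'$. Then $\phi'=O(a^{-2})$, and $\phi$ is again bounded. So $\phi$ has a finite limit $\phi_\infty$.

Now $\phi'^2=2(\rho_\phi-V)$ has a limit, which is zero by (\ref{finite}). Hence $V(\phi_\infty)=\rho_\infty>0$ and $\phi''\to-V_{,\phi}(\phi_\infty)\ne0$, a contradiction. Therefore $\rho\to0$, and so $\phi\to0$ and $k\to0$.

This settles the case $p=0$, $f(0)>0$, in which $J=\infty$. Indeed $\Gamma>3k$ at large $s$, so $\rho_\phi$ is eventually nondecreasing. As it tends to zero, it vanishes identically. In all other cases $\Gamma\to0$ as $\rho\to0$, and we assume this from now on.

\subsubsection{Estimates at low density}

Fix a small $\rho_0\le1/2$. Consider any solution with $\epsilon>0$, on an interval $s\ge s_0$ where $\rho\le\rho_0$. The number $\rho_0$ and the positive constants $c,C$ depend only on $V$, $f$ and $p$. Put $A=\sqrt{2\rho_\phi}$. For small enough $\rho_0$,
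\[
|\phi|\le CA,\qquad\phi V_{,\phi}\ge\tfrac12m^2\phi^2,\qquad
|2V-\phi V_{,\phi}|\le C|\phi|^3,\qquad\Gamma+3k\le m/10 .
\]
Integrating $\phi V_{,\phi}=\phi'^2+(\Gamma-3k)\phi\phi'-(\phi\phi')'$ and using (\ref{finite}) gives $\int\phi^2ds\le C$. Hence $\int\rho\,ds\le C$.

For small $\rho_0$, the function $W=a^3(\rho_\phi+\frac32k\phi\phi')$ lies between $\frac14a^3A^2$ and $a^3A^2$. Direct differentiation gives
\[
W'=a^3\left[\Gamma\phi'^2+\tfrac32(k\Gamma+k')\phi\phi'+\tfrac32k(2V-\phi V_{,\phi})\right].
\]
Since $k^2\le\rho$, we have $\frac32k\Gamma|\phi\phi'|\le\Gamma\phi'^2+C\rho A^2$ and $k|\phi|^3\le C\rho A^2$. Thus
\[
-C(\rho+|k'|)\le W'/W\le C(\rho+|k'|)+8\Gamma\phi'^2/A^2 .
\]
Let $\sigma^2$ be the value of $a^3A^2$ at $s_0$. Integration gives
\begin{equation}
c\,\sigma^2\le a^3A^2\le C\sigma^2e^{8M(s)},\qquad
M(s)=\int_{s_0}^s\frac{\Gamma\phi'^2}{A^2}\,ds .
\label{amp}
\end{equation}

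Next we use an amplitude and a phase, as is usual for oscillating fields \cite{Rendall}. Let $x=\mathrm{sgn}(\phi)\sqrt{2V}$, so that $x_{,\phi}=m+O(\phi)$. Writing $x=A\cos\chi$ and $\phi'=-A\sin\chi$, we find
\[
\chi'=x_{,\phi}+(\Gamma-3k)\sin\chi\cos\chi\in[m/2,2m],\qquad
A'=(\Gamma-3k)A\sin^2\chi .
\]
Call the interval $j\pi\le\chi\le(j+1)\pi$ the $j$th swing. It lasts between $\pi/(2m)$ and $2\pi/m$. On it $\phi$ is monotone, and $A$ and $a$ stay within a factor 2 of their initial values $A_j$ and $a_j$. On the middle third of the range of $\chi$, we have $|\phi'|\ge A_j/4$, and $\phi$ sweeps out an interval containing $[-cA_j,cA_j]$.

Let $I_j$ and $M_j$ be the contributions of this swing to $I$ and $M$. From $\phi'^2ds=|\phi'|\,|d\phi|$ and $\Gamma\le fa^{-p}$ we obtain
\begin{equation}
c\,a_j^{4-p}A_jF(cA_j)\le I_j\le Ca_j^{4-p}A_jF(CA_j),\qquad
M_j\le Ca_j^{-p}A_j^{-1}F(CA_j).
\label{swing}
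\end{equation}
The upper bounds also hold for incomplete swings.

\subsubsection{An eternal solution with $\epsilon>0$ requires $J<\infty$}

In this step the constants may depend on the solution. By (\ref{amp}), $a\ge cA^{-2/3}$, so (\ref{swing}) gives $I_j\ge cA_j^{1-\alpha}F(cA_j)$. We also have $\rho_\gamma\le a^{-3}\le CA^2$. Hence $k\le CA$ and $A'\ge-3kA\ge-CA^2$, so that $A_j-A_{j+1}\le CA_j^2$. Whenever $A_{j+1}<A_j$, it follows that
\[
\int_{A_{j+1}}^{A_j}z^{-1-\alpha}F(cz)\,dz\le CA_j^{1-\alpha}F(cA_j)\le CI_j .
\]
Since $A_j\to0$, these intervals cover all sufficiently small $z>0$. As $\sum_jI_j<\infty$, Eq.~(\ref{tonelli}) gives $J<\infty$.

\subsubsection{If $J<\infty$, all solutions with small $\epsilon$ are eternal}

Choose $s_0$ with $(1+4s_0^2)^{-1}<\rho_0$. On $[0,s_0]$, Gronwall's inequality applied to (\ref{back}) and (\ref{theta}) gives $\rho_\phi=O(\epsilon)$, $S=1-O(\epsilon)$ and $\theta=-\arctan2s+O(\epsilon)$. For small $\epsilon>0$ the solution thus reaches $s_0$, with $\rho\le\rho_0$ and $\sigma^2=O(\epsilon)$.

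Let $K>1$ be a constant to be chosen. Consider the largest interval $[s_0,s_1)$ on which the solution exists with
\begin{equation}
S>\tfrac12,\qquad a^3A^2<K^2\sigma^2 .
\label{boot}
\end{equation}
Divide it into blocks $2^i\le a<2^{i+1}$, $i\ge0$, and put $z_i=2^{-3i/2}\sigma\le1$. On the $i$th block we have $cz_i\le A\le Kz_i$ and $k^2\ge\rho/2\ge c\max\{z_i^2,16^{-i}\}$. So the duration of the block, and the number of swings that it meets, are at most $C\nu_i$, where
\[
\nu_i=\min\{z_i^{-1},4^i\}\ge1 .
\]
Let $F_i=F(CKz_i)$ and $\omega=\sum_iz_i^{-\alpha}F_i$, and let $C_K$ denote constants that may also depend on $K$. Because $F$ is monotone and the $z_i$ form a geometric sequence,
\[
\omega\le C_K\int_0^{C_K\sigma}z^{-1-\alpha}F(z)\,dz .
\]
By (\ref{tonelli}), $\omega\to0$ as $\epsilon\to0$ with $K$ fixed. Using (\ref{swing}) and $2^{(4-p)i}=(\sigma/z_i)^\alpha$, we get
\begin{equation}
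I(s)-I(s_0)\le C_K\sigma^\alpha\omega,\qquad
M(s)\le C_K\sum_i\nu_i2^{-pi}z_i^{-1}F_i .
\label{IM}
\end{equation}

If $p\le5/2$, then $\alpha\ge1$ and $\nu_i2^{-pi}\le z_i^{1-\alpha}$. For $\alpha\ge2$ this follows from $\nu_i\le z_i^{-1}$. For $1\le\alpha<2$ it follows from $\nu_i\le z_i^{1-\alpha}4^{(2-\alpha)i}$ and $2(2-\alpha)=\frac43(p-1)\le p$. Hence $M\le C_K\omega$. If $p>5/2$, we use instead $M\le\int\Gamma\,ds\le C\sum_i2^{(2-p)i}\le C$.

In both cases, once $\epsilon$ is small enough, $M$ has a bound independent of $K$. Equation (\ref{amp}) then gives $a^3A^2\le C_*\sigma^2$, with $C_*\ge1$ independent of $K$. Choose $K^2=2C_*$, and then take $\epsilon$ so small that (\ref{budget}) and (\ref{IM}) also give $S\ge3/4$. Neither inequality in (\ref{boot}) can now become an equality, and all variables are bounded on finite intervals. Therefore $s_1=\infty$.

On these solutions $\rho\le Ca^{-3}$. Hence $a\le C(1+s)^{2/3}$, and $\int ds/a$ diverges. We have proved the following.

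\medskip
\noindent\textbf{Result 3.} \emph{Assume (\ref{hyp}), and let $J=\int_{-1}^1f(\phi)|\phi|^{-(8-2p)/3}d\phi$.}
\begin{enumerate}
\item[(i)] \emph{If $J=\infty$, the pure radiation bounce is the only eternal solution. Every other solution has $\rho_\gamma=0$ at some finite time $t\le0$. If moreover $p=0$, every other solution has $t_->-\infty$ and a finite particle horizon.}
\item[(ii)] \emph{If $J<\infty$, there is an $\epsilon_0>0$ such that every solution with $\rho_\phi(0)<\epsilon_0$ is eternal and has an infinite particle horizon.}
\end{enumerate}

For $\Gamma\propto|\phi|^qT^p$ with $q\ge0$, case (ii) holds exactly when
\begin{equation}
3q+2p>5 .
\end{equation}
A constant $\Gamma>0$ and the linear law $\Gamma\propto T$ \cite{WLI} belong to case (i). The laws $\Gamma\propto\phi^2$ and $\Gamma\propto T^3$ \cite{MWI} belong to case (ii). The dissipative simulations of \cite{Barboza} start with constant $\Gamma$ and $\rho_\gamma=0$ at a finite time. By (i), every solution with constant $\Gamma>0$ and an excited field begins in that way.

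For $p>0$ the damping vanishes together with $\rho_\gamma$. A solution in case (i) can then be continued further back, but only with $T\equiv0$. In that case the result limits the age of the heat bath and does not bound the horizon.

\section{\label{s5}Conclusions}

For a massive field with constant damping, the e-folding number of super-inflation is given by (\ref{calN}) within the error (\ref{R1}), for all parameters and bounce data. Its supremum is (\ref{Nmax}), up to a logarithm. For a light or strongly damped field, long super-inflation sets in when the potential energy at the bounce passes $\rho_c/2$. For a massless field, $N$ never exceeds $\frac14\ln2$.

In the massive model with $\Gamma>0$, the bounce does not remove the particle horizon. Followed backward in time, damping amplifies the field and exhausts the radiation within a finite time. The horizon at the end of super-inflation is governed by $e^N$, as in (\ref{R2}). A bounce dominated by radiation or kinetic energy therefore still needs later inflation, unless $m$ or $\lambda$ is extremely small or the field energy is tuned doubly exponentially. For field- and temperature-dependent damping, the single integral $J$ decides whether an infinitely long warm contraction with an excited field is possible.

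These results concern the homogeneous effective equations, with the stated form of $\Gamma$ taken to hold at all densities. Horizons are computed from the effective FRW metric; the signature-change scenario of \cite{Chen} uses a different causal structure. The numerical constants are not optimized. The analogue of (\ref{R1}) for variable $\Gamma$, and that of $J$ for a potential with a massless minimum, remain open.

\end{document}
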